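\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section} \allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{On the classification of $T$-dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}
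\maketitle
\begin{center}
\begin{minipage}{12cm} A{\footnotesize BSTRACT. A $T$-duality can be defined without assuming any symmetry, by a doubled manifold with two fibrations and a $2$-form that pairs their fibers. We prove that, near generic points, every such duality that preserves the dilaton is a Poisson--Lie duality with spectators and dressing, provided that the generalized Ricci tensor does not vanish on a Bismut-parallel subbundle. The same holds for every duality that persists along a sufficiently non degenerate deformation of the background. The double is intrinsic: it is a quadratic Lie algebra of dimension at most $m(m+1)$, where $m$ is the dimension of the target, and it is computed from a canonical, duality-invariant connection. Its Lagrangian subalgebras give all the duals. We also obtain a complete system of local invariants of $T$-duality.}
\end{minipage}
\end{center}
\vspace*{5mm}

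\section{Introduction}
$T$-duality relates sigma models with different target geometries. Buscher's construction \cite{Bu} needs a Killing vector field, and its extension \cite{OQ} needs a group of isometries. Klim\v c\'\i k and \v Severa found dualities that need no isometries, namely Poisson--Lie duality \cite{KS1} and dressing cosets \cite{KS2}. Their general form, which includes spectator coordinates, is given in \cite{SV}. All of these start from a finite dimensional Lie algebra with an invariant metric, the {\it double}, and they are regarded as the most general $T$-dualities known (e.g., \cite{BHPZ}).

One can also define a duality without any Lie algebra. It may be seen as a canonical transformation \cite{Al}, or as a structure on a doubled manifold with two foliations, in the geometry of double field theory initiated by Vaisman \cite{V} (see \cite{FRS,MS,DMS}). This raises two questions. Do such definitions produce anything besides Poisson--Lie duality? Alvarez \cite{Al} gave evidence that they might. And how can one tell from the local geometry of a background whether it has duals, and which ones?

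We answer both questions under one non degeneracy hypothesis. We show that a duality which carries a {\it full} infinitesimal deformation of the background to a deformation of the dual background is a Poisson--Lie duality near generic points (Theorem \ref{main}). If the Bismut connections are locally irreducible, any nowhere vanishing deformation is full. A duality that preserves the dilaton always carries the generalized Ricci tensor to that of the dual, so the theorem classifies these dualities whenever that tensor is full (Corollary \ref{oneloop}). We then give a finite set of differential invariants that decides whether two backgrounds are dual (Theorem \ref{equiv}), and we list all the duals of a given background (Theorem \ref{duals}).

The proof has three steps. First, a duality defines a metric algebroid, in the sense of \cite{V}, which contains the Courant algebroids of both backgrounds. Second, a full deformation determines a connection by conditions that make sense in any metric algebroid, so the two backgrounds have the same connection. The canonical connections of \cite{V,FRS,CMMS} use the polarization or the splitting given by the anchor, and a duality changes these. Third, we apply Cartan's method of equivalence \cite{Ol}. In the second step we use the extension of the generalized frame to the frame bundle that is due to Pol\'a\v cek and Siegel \cite{PS} and was applied to dressing cosets in \cite{BHPZ}.

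Our results are local. We do not classify the dualities that carry no full deformation. In particular, a generalized Ricci flat background is covered only if the duality persists along such a deformation, for instance a modulus. The Appendix shows that other phenomena occur without this hypothesis.

\section{Double fibrations and metric algebroids}
All objects are real and smooth. If $H$ is a closed $3$-form on $M$, we denote by $\T_HM$ the Courant algebroid $TM\oplus T^*M$ with the anchor $\rho(v,p)=v$ and
$$\begin{array}{c}
\la(v,p),(w,r)\ra=p(w)+r(v),\vspace*{2mm}\\
{[(v,p),(w,r)]}=([v,w],\,\mathcal{L}_vr-i(w)dp+i(w)i(v)H).\end{array}$$
For a $2$-form $F$, the map $e^F(v,p)=(v,p+i(v)F)$ is an isomorphism from $\T_{H+dF}M$ to $\T_HM$.

A {\it background} is a triple $(M,g,H)$, where $g$ is a Riemannian metric\footnote{A $B$-field is absorbed in $H$ by means of $e^B$. For other signatures see Remark \ref{signature}.} and $\dim M=m\geq2$. We put $E=\T_HM$. Then $E=V_+\oplus V_-$, where $V_\pm=\{(v,\pm\flat_gv)\}$ are orthogonal and definite.

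We recall from \cite{V} that a {\it metric algebroid} is a vector bundle $A$ with a non degenerate metric, an anchor $\rho$ and an $\mathbb{R}$-bilinear product of sections such that
\begin{equation}\label{axioms}
\rho(a)\la b,c\ra=\la a\star b,c\ra+\la b,a\star c\ra,\qquad
\la a\star b+b\star a,c\ra=\rho(c)\la a,b\ra.
\end{equation}
For any function $h$, these axioms imply
\begin{equation}\label{leibniz}\begin{array}{l}
a\star(hb)=h\,a\star b+(\rho(a)h)b,\vspace*{2mm}\\
\la(ha)\star b,c\ra=h\la a\star b,c\ra-(\rho(b)h)\la a,c\ra+(\rho(c)h)\la a,b\ra.
\end{array}\end{equation}
A Courant algebroid is a metric algebroid whose product satisfies the Leibniz identity.

Let $\pi:N\to M$ be a submersion, and regard $K=\ker\pi_*$ as an isotropic subbundle of $\T_{\pi^*H}N$. Then $K^\perp/K=\pi^*E$, and the formula for the bracket gives two facts.
\begin{itemize}
\item[(a)] If $u\in\Gamma K$ and $s\in\Gamma K^\perp$, then $[u,s]\in\Gamma K^\perp$, and its class is the derivative of the class of $s$ along the fibers of $\pi$, in the direction $u$.
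\item[(b)] If $s,s'\in\Gamma K^\perp$ represent the pull-backs of $a,a'\in\Gamma E$, then $[s,s']$ represents the pull-back of $[a,a']$.
\end{itemize}

\begin{defin}\label{defcorr} A {\it correspondence} between $(M,H)$ and $(\tilde M,\tilde H)$ is a manifold $N$ with surjective submersions $\pi:N\to M$, $\tilde\pi:N\to\tilde M$ and a $2$-form $F$, such that $dF=\tilde\pi^*\tilde H-\pi^*H$ and $F$ restricts to a non degenerate pairing between $\ker\pi_*$ and $\ker\tilde\pi_*$.
\end{defin}

This is the definition used for torus bundles in \cite{BEM,CG}, except that we ask for no group action and no common base. The map $N\to M\times\tilde M$ need not be an immersion.

\begin{prop}\label{algebroid} A correspondence defines a metric algebroid $A$ on $N$ and isometries $\pi^*E\cong A\cong\tilde\pi^*\tilde E$. The pull-backs of sections $\Gamma E\to\Gamma A$, $\Gamma\tilde E\to\Gamma A$ preserve the products, and the anchors are related by $\pi$, $\tilde\pi$, respectively. The resulting isometry $\varphi:\pi^*E\to\tilde\pi^*\tilde E$ sends $(v,p)$ to $(\tilde v,\tilde p)$ iff there exists $X\in TN$ such that
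\begin{equation}\label{relation}
\pi_*X=v,\qquad\tilde\pi_*X=\tilde v,\qquad\pi^*p=\tilde\pi^*\tilde p+i(X)F.
\end{equation}
\end{prop}
\begin{proof} In $\T_{\pi^*H}N$, the subbundles $K=\ker\pi_*$ and $\tilde K=e^F(\ker\tilde\pi_*)$ are isotropic and dual to each other. Hence $A=(K\oplus\tilde K)^\perp$ is non degenerate, and
$$K^\perp=A\oplus K,\qquad\tilde K^\perp=A\oplus\tilde K.$$
The first equality identifies $A$ with $\pi^*E$. The second one, followed by $e^{-F}$, identifies $A$ with $\tilde\pi^*\tilde E$. This gives (\ref{relation}). Restrict the anchor to $A$, and let $a\star b$ be the orthogonal projection of $[a,b]$ on $A$. The axioms (\ref{axioms}) are inherited from $\T_{\pi^*H}N$, and the assertion about the pull-backs follows from (b).
\end{proof}

\begin{defin}\label{defdual} A {\it $T$-duality} between two backgrounds is a correspondence such that $\varphi(\pi^*V_\pm)=\tilde\pi^*\tilde V_\pm$. We denote the resulting subbundles of $A$ by $V_\pm$ again.
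\end{defin}

In the language of \cite{Al}, (\ref{relation}) is the canonical transformation of loop spaces generated by $F$, and the last condition says that it identifies the Hamiltonians. We will not use this interpretation.

The anchor of $A$ does not preserve products in general. However, we have the following result.

\begin{lemma}\label{mixed} For a $T$-duality, if $a\in\Gamma V_+$ and $b\in\Gamma V_-$ are sections of $A$, then $\rho(a\star b)=[\rho(a),\rho(b)]$.
\end{lemma}
\begin{proof} Let $u\in\Gamma K$. Since $u$ is orthogonal to $a$ and $b$, the axioms give $\la[a,b],u\ra=\la b,[u,a]\ra$. By (a), the class of $[u,a]$ belongs to $\pi^*V_+$, so this is zero. The same holds for $u\in\Gamma\tilde K$. Thus $[a,b]\in\Gamma A$, i.e., $a\star b=[a,b]$.
\end{proof}

We will also lift correspondences to principal bundles. If $P\to M$ is a principal $G$-bundle, $\T P$ will denote the Courant algebroid twisted by the pull-back of $H$. For $x$ in the Lie algebra $\g$ of $G$, let $x_P$ be the fundamental vector field and $\chi_x=(x_P,0)\in\Gamma\T P$. These sections span an isotropic subbundle $\chi$, and $\chi^\perp/\chi$ is the pull-back of $E$.

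\begin{lemma}\label{lift} Let $\pi,\tilde\pi$ be surjective submersions and $F$ a $2$-form on $N$. Let $P\to M$, $\tilde P\to\tilde M$, $N'\to N$ be principal $G$-bundles, with equivariant maps $\pi':N'\to P$, $\tilde\pi':N'\to\tilde P$ that cover $\pi,\tilde\pi$. Then $(N,F)$ is a correspondence iff $N'$, with the pull-back of $F$, is a correspondence between $P$ and $\tilde P$. In this case, the isometry $\varphi'$ of the latter sends $\chi_x$ to $\tilde\chi_x$ and induces $\varphi$ on $\chi^\perp/\chi$.
\end{lemma}
\begin{proof} The projection $N'\to N$ maps $\ker\pi'_*$, $\ker\tilde\pi'_*$ isomorphically onto $\ker\pi_*$, $\ker\tilde\pi_*$. This proves the first assertion. The choice $X=x_{N'}$ in (\ref{relation}) gives $\varphi'\chi_x=\tilde\chi_x$. Therefore $\varphi'(\chi^\perp)=\tilde\chi^\perp$. The covector parts of the elements of $\chi^\perp$, $\tilde\chi^\perp$ are pull-backs from $M,\tilde M$, so (\ref{relation}) descends to $N$.
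\end{proof}

\section{Dilatons and deformations}
Fix a $T$-duality. We say that it {\it transports} a section $s$ of a tensor product of copies of $V_\pm$ over $M$ if there exists a section $\tilde s$ over $\tilde M$ such that $\varphi(\pi^*s)=\tilde\pi^*\tilde s$.

For $a\in\Gamma V_+$ and $b\in\Gamma V_-$, on $M$, $\tilde M$ or $N$, put
$$\nabla_ba=(b\star a)_+,\qquad\nabla_ab=(a\star b)_-,$$
where the indices denote the projections on $V_\pm$. By (\ref{axioms}) and (\ref{leibniz}), these are metric connections on $V_\pm$ in the directions of $V_\mp$. On $M$, the anchor identifies $V_\pm$ with $TM$, and they are the two Bismut connections, with torsion $\pm H$ \cite{G}. By Proposition \ref{algebroid}, both pull-backs commute with $\nabla$. Hence, if $s$ is a transported section of a tensor power of $V_+$ alone, or of $V_-$ alone, then $\nabla s$ is transported too.

A {\it divergence} on $E$ is an $\mathbb{R}$-linear operator $\dv:\Gamma E\to C^\infty(M)$ such that $\dv(ha)=h\dv a+\rho(a)h$. A dilaton $\Phi$ defines one, namely the divergence of $\rho(a)$ with respect to $e^{-2\Phi}vol_g$. The generalized Ricci tensor is given by \cite{SV}
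\begin{equation}\label{ricci}
\Ric(a,b)=\dv(\nabla_ba)-\rho(b)\dv a-\tr_{V_+}(c\mapsto\nabla_{\nabla_cb}\,a),
\end{equation}
where $a\in\Gamma V_+$, $b\in\Gamma V_-$. For a dilaton, it is the one-loop beta function of the sigma model. If $H=0$ and $\Phi$ is constant, it is the Ricci tensor of $g$. Other definitions are compared with this one in \cite{CPR}.

A divergence on $E$ has a unique extension to a divergence on $A$, and the same is true on the side of $\tilde E$.

\begin{defin}\label{defdil} A $T$-duality between backgrounds endowed with divergences {\it preserves the dilaton} if the two extensions to $A$ coincide.
\end{defin}

For a circle of isometries and invariant dilatons, this is Buscher's rule that $e^{-2\Phi}\sqrt{\det g}$ is unchanged. The following result was proved for Poisson--Lie dualities in \cite{SV}.

\begin{prop}\label{riccitr} A $T$-duality that preserves the dilaton transports $\Ric$ to the generalized Ricci tensor of the dual background.
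\end{prop}
\begin{proof} Formula (\ref{ricci}) makes sense for sections of $A$. On pull-backs of sections of $E$ or of $\tilde E$, it gives the pull-back of the respective Ricci tensor. Therefore it suffices to show that it is $C^\infty(N)$-bilinear.

If $b$ is replaced by $hb$, the first term produces the additional term $\rho(\nabla_ba)h$, and the trace produces its opposite. If $a$ is replaced by $ha$, the additional terms add up to
$$[\rho(a),\rho(b)]h+\rho(\nabla_ba-\nabla_ab)h.$$
Since $a\star b=-b\star a=\nabla_ab-\nabla_ba$, this is zero by Lemma \ref{mixed}.
\end{proof}

By a {\it deformation} we mean a bundle map $\beta:V_-\to V_+$ over $M$, equivalently, an infinitesimal variation of $g$ and of the $B$-field. The tensor $\Ric$ is a deformation. If one correspondence is a $T$-duality for all the members of a $1$-parameter family of pairs of generalized metrics, it transports the derivative of the family.

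Below, adjoints are taken with respect to the positive metrics $\pm\la\,,\,\ra$ of $V_\pm$.

\begin{defin}\label{deffull} A deformation $\beta$ is {\it full} if no open subset of $M$ carries a nonzero, $\nabla$-parallel subbundle of $V_+$ annihilated by $\beta^*$, or of $V_-$ annihilated by $\beta$.
\end{defin}

\begin{example}\label{exfull} A deformation that is invertible on a dense set is full. If the two Bismut connections are irreducible over every open set, any deformation that is nonzero on a dense set is full.
\end{example}

Define symmetric, non negative endomorphisms of $V_+$ by
$$s_0=\beta\beta^*,\qquad s_{j+1}=s_j+\sum_b(\nabla_bs_j)^2,$$
where $b$ runs over an orthonormal basis of $V_-$. Define $\bar s_j$ on $V_-$ in the same way, starting with $\beta^*\beta$, and put
\begin{equation}\label{deft}
t=(\beta,\ \nabla s_0,\dots,\nabla s_{m-1},\ \nabla\bar s_0,\dots,\nabla\bar s_{m-1}).
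\end{equation}
If a duality transports $\beta$ to $\tilde\beta$, it transports $t$ to the tensor $\tilde t$ defined by $\tilde\beta$. A point of $M$ will be called {\it regular} if no nonzero element of $so(V_+)$, and no nonzero element of $so(V_-)$, annihilates $t$ at that point. Thus $\pi(n)$ is regular iff $\tilde\pi(n)$ is.

\begin{lemma}\label{regular} If $\beta$ is full, the regular points form an open, dense set.
\end{lemma}
\begin{proof} Openness is clear. Consider a connected open set where $s_0,\dots,s_m$ have constant rank; the union of such sets is dense. Put $W_j=\operatorname{im}s_j$. Then $W_{j+1}$ is spanned by $W_j$ and the images of the operators $\nabla_bs_j$. The identity
\begin{equation}\label{dersj}(\nabla_bs_j)u=\nabla_b(s_ju)-s_j\nabla_bu\end{equation}
shows that $W_{j+1}$ is spanned by $W_j$ and the covariant derivatives of its sections. If $W_j=W_{j+1}$, then $W_j^\perp$ is parallel and annihilated by $\beta^*$, hence zero. It follows that $W_m=V_+$.

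By (\ref{dersj}), $\nabla_bs_j$ sends $\ker s_j$ into $W_j$. Hence $W_{j+1}$ is spanned by $W_j$ and the spaces $(\nabla_bs_j)W_j$. Let $x\in so(V_+)$ annihilate $t$. Then $x\beta=0$, so $x$ vanishes on $W_0$, and $x$ commutes with every $\nabla_bs_j$. By induction, $x$ vanishes on $W_m=V_+$. The argument for $V_-$ is the same.
\end{proof}

\section{Canonical frames and curvature}
Let $\V=\V_+\oplus\V_-$ be the orthogonal sum of a positive and a negative definite space of dimension $m$. In this section, $G=O(\V_+)\times O(\V_-)$, with the Lie algebra $\g=\g_+\oplus\g_-$. We endow
$$\W=\g\oplus\V\oplus\g^*$$
with the metric for which $\g,\g^*$ are isotropic, dual to each other and orthogonal to $\V$.\vspace*{2mm}\\
{\bf Notation.} In this section, $x,y,z$ belong to $\g$; $a,b,c,d$ belong to $\V$; $\mu$ belongs to $\g^*$; and $w$ belongs to $\W$.\vspace*{2mm}

A {\it frame} of a metric algebroid $A$ is a linear map $w\mapsto e_w$ from $\W$ to $\Gamma A$ that is an isometry onto each fiber. We put $\rho_w=\rho(e_w)$. The {\it flux}
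$$f(w_1,w_2,w_3)=\la e_{w_1}\star e_{w_2},e_{w_3}\ra$$
is totally skew symmetric by (\ref{axioms}). If $S$ is a function with values in $O(\W)$, then (\ref{leibniz}) shows that the frame $e'_w=e_{Sw}$ has the flux
\begin{equation}\label{change}
f'(w_1,w_2,w_3)=f(Sw_1,Sw_2,Sw_3)+\sum_{Cycl}\la(\rho'_{w_1}S)w_2,Sw_3\ra.
\end{equation}

Let $U\subset O(\W)$ be the group of isometries that fix the elements of $\g$ and induce the identity on $\g^\perp/\g=\V$. For $S\in U$ we have $Sa=a+\sigma(a)$, where $\sigma:\V\to\g$ is linear, and every $\sigma$ occurs. The elements with $\sigma=0$ are given by $S\mu=\mu+s(\mu)$, where $s:\g^*\to\g$ is an arbitrary skew symmetric map.

If $c,d$ both belong to $\V_+$, or both to $\V_-$, define $\mu_{cd}\in\g^*$ by $\mu_{cd}(x)=\la xc,d\ra$. This identifies $\wedge^2\V_+\oplus\wedge^2\V_-$ with $\g^*$. Accordingly, the flux of a frame defines a bilinear form $R$ on $\g^*$ by
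\begin{equation}\label{curv}R(\mu_{ab},\mu_{cd})=f(a,b,\mu_{cd}).\end{equation}

\begin{lemma}\label{normal} Let $e$ be a frame of a metric algebroid, and let $t$ be a function with values in a Euclidean representation of $G$. Assume that
\begin{equation}\label{adapted}
f(x,a,b)=\la xa,b\ra,\qquad f(x,y,a)=f(x,y,z)=0,\qquad\rho_xt=-xt,
\end{equation}
and that, at every point, $x\mapsto xt$ is injective on $\g_+$ and on $\g_-$. Then exactly one of the frames obtained from $e$ by a $U$-valued function has the following properties:
\begin{itemize}
\item[$1)$] $f(a,b,c)=0$ if $a\in\V_\mp$ and $b,c\in\V_\pm$;
\item[$2)$] $\rho_at$ is orthogonal to $\g_\pm t$ if $a\in\V_\pm$;
\item[$3)$] the form $R$ is symmetric.
\end{itemize}
\end{lemma}
\begin{proof} A derivative of a $U$-valued function $S$ sends $\g^\perp$ into $\g$. Hence the sum in (\ref{change}) vanishes if the three arguments belong to $\g^\perp=\g\oplus\V$. It follows that (\ref{adapted}) holds for all the frames considered, and that
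$$f'(a,b,c)=f(a,b,c)+\sum_{Cycl}\la\sigma(a)b,c\ra,\qquad\rho'_at=\rho_at-\sigma(a)t.$$
If $a\in\V_\mp$ and $b,c\in\V_\pm$, the cyclic sum reduces to $\la\sigma(a)b,c\ra$. Thus, condition 1) has a unique solution for the $\g_\pm$-component of $\sigma$ on $\V_\mp$. By the injectivity hypothesis, condition 2) then has a unique solution for the $\g_\pm$-component of $\sigma$ on $\V_\pm$. These solutions are smooth.

The frames that satisfy 1), 2) therefore differ by functions $S$ with $\sigma=0$. For such a function, the sum in (\ref{change}) vanishes on the arguments $(a,b,\mu)$, and
$$f'(a,b,\mu)=f(a,b,\mu)+\la s(\mu)a,b\ra.$$
Hence $R(\mu,\mu')$ changes by $\mu(s(\mu'))$, which is an arbitrary skew symmetric form. Condition 3) determines $s$.
\end{proof}

Now let $(M,g,H)$ be a background with a deformation $\beta$. We replace $M$ by the set of its regular points. Let $P\to M$ be the principal $G$-bundle of the isometries $u:\V\to E$ that send $\V_\pm$ to $V_\pm$. The tensor (\ref{deft}) becomes an equivariant function $t$ on $P$.

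A frame of $\T P$ will be called {\it adapted} if $e_x=\chi_x$ and $e_a$ is a section of $\chi^\perp$ whose class at $u\in P$ is $u(a)$. Adapted frames exist. Indeed, if $\theta$ is a principal connection form and $u(a)=(v,p)$, we may take
\begin{equation}\label{conframe}
e_a=(\mbox{horizontal lift of }v,\ \mbox{pull-back of }p),\qquad e_\mu=(0,\mu\circ\theta).
\end{equation}
Two adapted frames differ by a $U$-valued function. They satisfy (\ref{adapted}), because $[\chi_x,\chi_y]=\chi_{[x,y]}$ and, by (a) of Section 2, the class of $[\chi_x,e_a]$ is $u(xa)$. Hence Lemma \ref{normal} applies.

\begin{defin}\label{defcan} The unique adapted frame of $\T P$ that satisfies 1), 2), 3) is the {\it canonical frame} of $(M,g,H,\beta)$.
\end{defin}

By uniqueness, the canonical frame is $G$-equivariant. Sections of $E$ are equivariant functions $P\to\V$, and their derivatives along the vector fields $\rho_a$ define a generalized connection $D$ on $E$ that preserves the metric and $V_\pm$. We call $D$ the {\it canonical connection}. The form $R$ is its curvature in the sense of \cite{PS}.

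\begin{prop}\label{frames} Assume that a $T$-duality transports $\beta$ to $\tilde\beta$. Over the regular points, let $N'$ be the bundle of the isometries $\V\to A$ that send $\V_\pm$ to $V_\pm$, with its natural maps $\pi',\tilde\pi'$ to $P,\tilde P$. Then $\varphi'$ sends the canonical frame of $\T P$ to the canonical frame of $\T\tilde P$. In particular, $D$ and $\tilde D$ induce the same connection on $A$.
\end{prop}
\begin{proof} By Lemma \ref{lift}, $N'$ is a correspondence between $P$ and $\tilde P$. Let $A'$ be its metric algebroid, and pull both canonical frames back to $A'$. By the same lemma, they have the same sections $e_x$ and the same classes of $e_a$ modulo $\chi$. Hence they differ by a $U$-valued function on $N'$.

We have $\pi'^*t=\tilde\pi'^*\tilde t$. By Proposition \ref{algebroid}, the pull-backs preserve products and anchors. Therefore both frames satisfy (\ref{adapted}) and 1), 2), 3) for this same function. By Lemma \ref{normal}, applied to $A'$, they coincide.
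\end{proof}

\begin{rem} For $\beta=\Ric$, the connection $D$ and the curvature $R$ depend only on the generalized metric and the dilaton, and they are invariant under the dualities that preserve the dilaton. This does not conflict with the obstruction to a Riemann tensor found in \cite{HZ}. Our objects are not polynomial in the derivatives of the fields, and they are not defined where $\Ric$ vanishes identically.
\end{rem}

\section{Poisson--Lie models}
We recall the equivariant form of Poisson--Lie duality \cite{SV}, in a local version. Here $G$ may be any finite dimensional Lie group.

\begin{defin}\label{defmodel} A {\it Poisson--Lie model} consists of a Courant algebroid $C\to B$, a bracket-preserving map $x\mapsto\chi_x$ from $\g$ to $\Gamma C$ whose values span an isotropic subbundle $\chi$ of rank $\dim\g$, and an orthogonal decomposition $\chi^\perp/\chi=V_+\oplus V_-$ into a positive and a negative definite subbundle, invariant under the operators $[\chi_x,\cdot\,]$.

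A {\it realization} of the model consists of a background $M$, an open subset $P$ of a principal $G$-bundle over $M$, a submersion $q:P\to B$ and an isometry $q^*C\cong\T P$. We ask that the pull-back of sections preserve the brackets, that the anchors be $q$-related, and that $\chi_x$ and $V_\pm$ correspond to the objects of $\T P$ with the same names.

A $T$-duality is a {\it Poisson--Lie duality} if, for two realizations $P,\tilde P$ of one model, it has a lift $N'$ as in Lemma \ref{lift} (restricted to open subsets) such that $q\circ\pi'=\tilde q\circ\tilde\pi'$ and $\varphi'$ is induced by the identity of $C$.
\end{defin}

If $B$ is a point, then $C$ is a quadratic Lie algebra. We get the duality of \cite{KS1} for $\g=0$, and the dressing cosets of \cite{KS2} in general. The directions of $B$ that are transversal to the orbits of $\g$ are the spectators.

It is known that two realizations are dual. We include a proof because we need the precise form of the correspondence.

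\begin{prop}\label{converse} Let $P,\tilde P$ be realizations of one model, and let $q(p)=\tilde q(\tilde p)$. Then there is a Poisson--Lie duality between neighborhoods of the base points of $p,\tilde p$ whose lift $N'$ is a submanifold of $P\times\tilde P$ through $(p,\tilde p)$.
\end{prop}
\begin{proof} A section $c$ of $C$ gives sections $(v_c,\alpha_c)$ of $\T P$ and $(\tilde v_c,\tilde\alpha_c)$ of $\T\tilde P$. The vector fields $\tau_c=(v_c,\tilde v_c)$ are tangent to $P\times_B\tilde P$ and satisfy $[\tau_c,\tau_{c'}]=\tau_{[c,c']}$. They generate a locally finitely generated, involutive module. By Hermann's theorem \cite{He}, there is a submanifold $N'$ through $(p,\tilde p)$ whose tangent spaces are spanned by the $\tau_c$. Its projections $\pi',\tilde\pi'$ are submersions. We omit the pull-back signs for forms on $N'$.

The expression $(\alpha_c-\tilde\alpha_c)(\tau_{c'})$ is skew symmetric in $c,c'$, since both identifications with $C$ are isometries. It vanishes where $\tau_{c'}=0$. Hence there is a $2$-form $F$ on $N'$ such that
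\begin{equation}\label{defF}\alpha_c=\tilde\alpha_c+i(\tau_c)F.\end{equation}
Put $\epsilon_c=(\tau_c,\alpha_c)$ and $\tilde\epsilon_c=(\tau_c,\tilde\alpha_c)$. By (b) of Section 2, the function $\la[c_1,c_2],c_3\ra$ may be computed from the sections $\epsilon_{c_i}$ in $\T_HN'$, or from the $\tilde\epsilon_{c_i}$ in $\T_{\tilde H}N'$. Since $\epsilon_c=e^F\tilde\epsilon_c$, we get
$$(H+dF-\tilde H)(\tau_{c_1},\tau_{c_2},\tau_{c_3})=0.$$
Thus $dF=\tilde H-H$.

The kernels of $\pi'_*,\tilde\pi'_*$ have the same dimension. Suppose that, at some point, $v_c=0$ and $i(\tau_c)F$ vanishes on $\ker\tilde\pi'_*$. By (\ref{defF}), $\alpha_c$ is the pull-back of a covector of $\tilde P$. This covector is $\tilde\alpha_{c'}$ for an element $c'$ with $\tilde v_{c'}=0$. For every $c''$ we get
$$\la c,c''\ra=\alpha_c(\tau_{c''})=\tilde\alpha_{c'}(\tau_{c''})=\la c',c''\ra.$$
Hence $c=c'$ and $\tau_c=0$. Therefore $(N',F)$ is a correspondence and, by (\ref{defF}), $\varphi'$ is the identity of $C$.

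The vector fields $\tau_{\chi_x}$ define a locally free action of $\g$ on $N'$, and their interior products with $F$ and $dF$ vanish. So $F$ descends to a local quotient $N$. By Lemma \ref{lift}, $(N,F)$ is a correspondence, and its isometry $\varphi$ preserves $V_\pm$.
\end{proof}

\section{The classification}
We return to $G=O(\V_+)\times O(\V_-)$ and to the canonical frame on $P$. Notice that $\dim P=m^2$. Let $I_k$ be the vector valued function on $P$ whose components are those of
$$\rho_{w_1}\cdots\rho_{w_j}f,\qquad\rho_{w_1}\cdots\rho_{w_j}t\qquad(0\leq j\leq k),$$
where the $w_i$ run over a fixed basis of $\W$. Put $I=I_{m^2+1}$. A point $p\in P$ will be called {\it generic} if $I_0,\dots,I_{m^2+1}$ have constant rank near $p$. The generic points form an open, dense, $G$-invariant set.

\begin{prop}\label{canmodel} The map $I$ is a submersion $q$ from a neighborhood of a generic point onto a submanifold $B$ of its target. This neighborhood is a realization of a Poisson--Lie model on $C=B\times\W$, and the model depends only on $B$.
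\end{prop}
\begin{proof} The ranks of the maps $I_k$ are non decreasing and at most $m^2$. Hence $I_k$ and $I_{k+1}$ have the same rank for some $k\leq m^2$. On a small neighborhood, $I_{k+1}$ is then a function of $I_k$. By applying the operators $\rho_w$, we see that all the $I_j$ are functions of $I_k$. The constant rank theorem gives $B$ and $q$, and the vector fields $\rho_w$ project to $B$.

The components of $f$ and $t$ are coordinate functions on $B$. The projected vector fields are also determined by $B$. Indeed, the components of $I_{m^2}$ contain a coordinate system of $B$, and their derivatives along $\rho_w$ are components of $I$.

These vector fields, the flux $f$ and the rules (\ref{leibniz}) define a metric algebroid on $B\times\W$. The pull-back of its sections to $\T P$, by means of the canonical frame, is injective and preserves the products. Hence $C$ is a Courant algebroid. We take for $\chi_x$ the constant section $x$, and we put $V_\pm=B\times\V_\pm$. The conditions of Definition \ref{defmodel} hold because they hold in $\T P$.
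\end{proof}

We call this model the {\it canonical model} of $(M,g,H,\beta)$ at the given point. Now we can prove the main result.

\begin{theorem}\label{main} Assume that a $T$-duality $(N,F)$ transports a full deformation $\beta$. Then every point of an open, dense subset of $N$ has a neighborhood where it is a Poisson--Lie duality that identifies the canonical connections. The corresponding model is the canonical model of $(M,g,H,\beta)$. In particular, it depends neither on $N$ nor on the dual background.
\end{theorem}
\begin{proof} By Lemma \ref{regular}, the points $n\in N$ such that the frames over $\pi(n)$ are generic form an open, dense set. Take $n'\in N'$ over such a point. By Proposition \ref{frames}, the two canonical frames pull back to one frame of $A'$. Its flux is $\pi'^*f=\tilde\pi'^*\tilde f$, and its anchors are related to both $\rho_w$ and $\tilde\rho_w$. Since $\pi'^*t=\tilde\pi'^*\tilde t$, we get
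\begin{equation}\label{sameI}I_k\circ\pi'=\tilde I_k\circ\tilde\pi'\qquad(k\geq0).\end{equation}
The maps $\pi',\tilde\pi'$ are submersions. Hence $\tilde\pi'(n')$ is generic, and $I,\tilde I$ have the same image $B$ on the projections of a small neighborhood of $n'$. By Proposition \ref{canmodel}, these projections realize the same model. By (\ref{sameI}), $q\circ\pi'=\tilde q\circ\tilde\pi'$. Finally, $\varphi'$ is the identity of $C$ because it matches the canonical frames.
\end{proof}

Proposition \ref{riccitr} and Example \ref{exfull} now give the following consequence.

\begin{corol}\label{oneloop} If the generalized Ricci tensor of a background is full, every $T$-duality of this background that preserves the dilaton is a Poisson--Lie duality near generic points. This applies if $\Ric$ is invertible on a dense set. It also applies if $\Ric$ is nonzero on a dense set and the Bismut connections are irreducible over every open set.
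\end{corol}

The same invariants decide whether two given backgrounds are dual.

\begin{theorem}\label{equiv} Let $M,\tilde M$ be backgrounds of dimension $m$ with deformations $\beta,\tilde\beta$, and let $p\in P$, $\tilde p\in\tilde P$ be generic. The following conditions are equivalent:
\begin{itemize}
\item[$1)$] there is a $T$-duality between neighborhoods of the base points that transports $\beta$ to $\tilde\beta$ and has a point $n$ with $\varphi_n\circ p=\tilde p$;
\item[$2)$] $I(p)=\tilde I(\tilde p)$, and the submanifolds $B,\tilde B$ have the same germ at this point.
\end{itemize}
If they hold, the duality may be chosen to be a Poisson--Lie duality.
\end{theorem}
\begin{proof} If 1) holds, 2) follows from (\ref{sameI}). If 2) holds, the canonical models coincide, and Proposition \ref{converse} gives a Poisson--Lie duality with $(p,\tilde p)\in N'$. It transports $\beta$ to $\tilde\beta$ because both are pull-backs of the same function on $B$.
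\end{proof}

Fix a generic point $p$, and put $b=q(p)$. The anchor $\rho_b:\W\to T_bB$ of the canonical model is surjective, and
$$\dd=\ker\rho_b/(\ker\rho_b)^\perp$$
is a quadratic Lie algebra of split signature, with the structure constants given by $f(b)$. We call $\dd$ the {\it double} of $(M,g,H,\beta)$ at $p$. Let $\kk\subset\dd$ be the image of $\g\cap\ker\rho_b$. It is the isotropic subalgebra that is gauged in the dressing coset.

\begin{theorem}\label{duals} One has $\dim\dd\leq m(m+1)$. Each Lagrangian subalgebra $\el\subset\dd$ with $\el\cap\kk=0$ defines a germ of a background $M_\el$, unique up to isomorphism, which is Poisson--Lie dual to $M$. Up to isomorphism, these are all the germs that are related to $M$, at the base point of $p$, by a $T$-duality that transports $\beta$.
\end{theorem}
\begin{proof} We have $\dim\dd=2(\dim P-\dim B)$, which is twice the dimension of the fibers of $q$. These fibers lie in level sets of $t$, so their dimension is at most $m+\dim\g_t$, where $\g_t$ is the stabilizer of $t$. Since $\g_t\cap\g_-=0$, we have $\dim\g_t\leq m(m-1)/2$. This proves the bound.

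Let $\tilde P$ be a realization of the canonical model, with a point $\tilde p$ over $b$. The kernel of its anchor at $\tilde p$ is a Lagrangian subspace of $\W$, which is contained in $\ker\rho_b$ and closed under the bracket. It therefore defines a Lagrangian subalgebra $\el\subset\dd$. Since $\g$ acts locally freely on $\tilde P$, we have $\el\cap\kk=0$. By the proof of Theorem \ref{main}, every dual background that we consider comes from such a realization.

If two realizations give the same $\el$, the submanifold $N'$ of Proposition \ref{converse} has the dimension of $P$. Then $\pi$ and $\tilde\pi$ are local diffeomorphisms, and we may take both to be the identity. The condition $\varphi(V_\pm)=\tilde V_\pm$ reads $\pm g-F=\pm\tilde g$. Hence $F=0$, $g=\tilde g$ and $H=\tilde H$.

It remains to construct a realization for a given $\el$. The quotient $C/(\ker\rho)^\perp$ is a transitive Lie algebroid, so it is isomorphic to $TB\oplus\dd$ near $b$ \cite{Mk}. The isomorphism respects the metric of $\dd$, which is invariant. Let $Y$ be the local homogeneous space of the pair $(\dd,\el)$, and let $\tilde p$ be the point $(b,\mbox{origin})$ of $\tilde P=B\times Y$. Then $C$ acts transitively on $\tilde P$, with Lagrangian stabilizers. By \cite{LM}, an action of a Courant algebroid with coisotropic stabilizers makes the pull-back bundle a Courant algebroid. In our case it is exact.

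If $x\in\g$ acts trivially at $\tilde p$, its image in $\dd$ belongs to $\el\cap\kk=0$. Then $x\in(\ker\rho_b)^\perp$, so $x_P$ vanishes at $p$, and $x=0$. Thus $\g$ acts locally freely on $\tilde P$. The reduction $\chi^\perp/\chi$ is an exact Courant algebroid on the local quotient $M_\el$ \cite{BCG}, and its definite subbundles $V_\pm$ make $M_\el$ a background. The splitting in which $V_\pm$ are the graphs of $\pm\tilde g$ has a Lagrangian preimage in $\chi^\perp$. This preimage identifies the pull-back of $C$ with $\T\tilde P$ in the way required by Definition \ref{defmodel}. Proposition \ref{converse} gives the duality. It transports $\beta$, which is a $\g$-equivariant function on $B$.
\end{proof}

\begin{rem}\label{withdil} Suppose that $M$ has a divergence and that $\beta=\Ric$. The operator $\dv_Da=\tr(c\mapsto D_ca)$ is another divergence, and $\delta=\dv-\dv_D$ is a tensor. By Proposition \ref{frames}, a duality that transports $\Ric$ to the dual Ricci tensor preserves the dilaton iff it transports $\delta$ to $\tilde\delta$. Hence, if the components of $\delta$ and their derivatives are included in the maps $I_k$, the proofs of Theorems \ref{equiv} and \ref{duals} classify the dualities that preserve the dilaton. The dual divergence $\dv_{\tilde D}+\tilde\delta$ need not be defined by a function $\tilde\Phi$.
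\end{rem}

As an application, we compute the size of the double in the classical case.

\begin{corol}\label{einstein} Let $H=0$ and let $\beta$ be given by $g$, i.e., $\beta(v,-\flat_gv)=(v,\flat_gv)$. On an open, dense set, $\dim\dd$ is twice the dimension of the Lie algebra of germs of Killing vector fields. In particular, if no open subset of $M$ has a nonzero Killing field, every $T$-duality that transports $\beta$ leads, near generic points, to a background isomorphic to $M$.
\end{corol}
\begin{proof} Here $t=(\beta,0,\dots,0)$ and all points are regular. Take the frame (\ref{conframe}) of the Levi-Civita connection. It satisfies condition 1) of Lemma \ref{normal} because this connection has no torsion, and condition 2) because $\beta$ is parallel. For $a,b,c,d\in\V_+$, (\ref{curv}) is a nonzero multiple of the Riemann tensor. This block of $R$ is already symmetric, so it is not changed by the last normalization.

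Therefore the functions $I_k$ include $\beta$, the Riemann tensor and its covariant derivatives. On an open, dense set, the tangent vectors of $P$ that annihilate these tensors are exactly the values of the lifts of local Killing fields \cite{No}. Conversely, these lifts preserve the canonical frame, hence $I$. Thus they span the tangent spaces of the fibers of $q$. If $\dd=0$, the only Lagrangian subalgebra is $\el=0$, and Theorem \ref{duals} applies.
\end{proof}

Thus, an Einstein manifold with nonzero Einstein constant, constant dilaton and no local Killing fields has no nontrivial dual that preserves the dilaton. Likewise, a Calabi--Yau manifold without local Killing fields has no nontrivial $T$-duality that persists when its metric is rescaled.

\begin{rem}\label{signature} If $\beta$ is invertible, Theorems \ref{main} and \ref{equiv} hold for metrics of any signature. Take $t=\beta$, and replace condition 2) of Lemma \ref{normal} by the requirement that $(\rho_a\beta)\beta^{-1}$ be self-adjoint for $a\in\V_+$ and that $\beta^{-1}(\rho_a\beta)$ be self-adjoint for $a\in\V_-$. This determines the same components of $\sigma$ as before. The rest of the two proofs uses only the non degeneracy of $V_\pm$.
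\end{rem}

\section{Appendix: Dualities that transport no full deformation}
The first example is of the type found by Alvarez \cite{Al}. It shows that the hypothesis of Theorem \ref{main} is a real restriction: a $T$-duality need not identify any pair of connections.

\begin{example} Let $M=\tilde M=\mathbb{R}^m$ be flat, with $H=\tilde H=0$. On an open set $N\subseteq M\times\tilde M$, put $u=x-\tilde x$ and
$$F=\sum_idx^i\wedge d\tilde x^i+\omega(u),$$
where $\omega$ is any closed $2$-form in the variables $u$. Regard $\omega$ as a skew symmetric matrix. Since $1\pm\omega$ is invertible, $(N,F)$ is a correspondence. By (\ref{relation}), $\varphi$ is the identity on $V_-$ and the rotation $\Lambda=(\omega-1)(\omega+1)^{-1}$ on $V_+$. So this is a $T$-duality.

For $m=2$, $\Lambda$ is the rotation by an arbitrary smooth angle $\vartheta(u)\in(0,2\pi)$. Take $\vartheta=1+|u|^2$ on $|u|<1$. Suppose that $\varphi$ identifies two metric connections on $V_+$, in the directions of $V_+$, over some connected open subset of $N$. Their connection forms $\Gamma(x)$, $\tilde\Gamma(\tilde x)$ then satisfy
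$$d\vartheta\circ(1-\Lambda)=\Gamma(x)-\tilde\Gamma(\tilde x)\circ\Lambda.$$
A simultaneous translation of $x$ and $\tilde x$ fixes $u$, so $\partial_i\Gamma(x)=\partial_i\tilde\Gamma(\tilde x)\circ\Lambda$. If one of these derivatives is nonzero, $\vartheta(x-\tilde x)$ is locally the sum of a function of $x$ and a function of $\tilde x$. If they all vanish, $d\vartheta$ is a function of $\vartheta$. Both statements are false on every open set. By Proposition \ref{frames}, this duality transports no full deformation.
\end{example}

The second example shows that the condition on the dilaton is not automatic for backgrounds with a full Ricci tensor.

\begin{example} Let $M=\tilde M$ be the unit sphere $S^m$, with $H=\tilde H=0$. Put
$$N=\{(x,\tilde x)\,/\,x\cdot\tilde x=0\},\qquad F=\sum_idx^i\wedge d\tilde x^i.$$
By (\ref{relation}), $\varphi$ sends $\tilde x\in T_xS^m$ to $-x\in T_{\tilde x}S^m$, on both $V_+$ and $V_-$. On the vectors orthogonal to $x$ and $\tilde x$, it is $-1$ on $V_+$ and $+1$ on $V_-$. Hence it is a $T$-duality; it is the B\"acklund transformation of \cite{Po}. It sends the Ricci tensor to a multiple of a reflection that depends on $x$. So it does not transport this tensor and, by Proposition \ref{riccitr}, it does not preserve the constant dilaton.
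\end{example}

\end{document}
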